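\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Prob}[1]{\mathrm{Prob}\left[#1\right]}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\wt}{wt}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title{Singular matrices modulo $p$, and the lattices spanned\\ by random vectors with dependent coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $M$ be a random integer matrix of size $d\times d$ with independent columns. Suppose that modulo a prime $p$ each column lies in any given subspace of codimension $j$ with probability at most $e^{-\alpha j}$, where $\alpha d/\ln d\to\infty$. Nothing else is assumed about the dependence inside a column.

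We prove that $M$ is nonsingular modulo $p$ with probability $\prod_{i\ge1}(1-p^{-i})+o(1)$, and that the $p$-part of its cokernel tends to the Cohen--Lenstra distribution. Modulo a fixed power of $p$ the error is $O(e^{-c\alpha d})$. The scale $(\ln d)/d$ and the order of the exponent are best possible.

Our main theorem also applies to random vertices of every $0/1$-polytope with $2^{d-o(d)}$ vertices that is not concentrated on a hyperplane modulo $p$.
\end{abstract}

\section{Introduction}

Voigt and Ziegler \cite{VZ} showed that the singularity problem for random $0/1$-matrices is equivalent to counting the cube vertices on a hyperplane spanned by random vertices. For the cube this problem is now solved: after Tikhomirov \cite{Ti} had found the exponential rate, Hu, Song \& Wu \cite{HSW} obtained the conjectured asymptotics. The cube is a very special $0/1$-polytope, however, because a random vertex has independent coordinates. The general question is this:
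\begin{itemize}
\item
Choose $d$ random vertices of a given $0/1$-polytope, or $d$ independent samples from any distribution on $\Z^d$. How is their determinant distributed, and which lattice do they span?
\end{itemize}
We study it modulo a fixed integer. For an integer matrix $M$ with $d$ rows, let $\cok(M)$ be the quotient of $\Z^d$ by the lattice spanned by the columns.

If all entries are independent and nondegenerate modulo $p$, then the answer is universal. The limiting probability of being nonsingular modulo $p$ is the same as for a uniform matrix (Charlap, Rees \& Robbins \cite{CRR}, Kahn \& Koml\'os \cite{KK}), and so is the limiting law of the $p$-part of the cokernel (Maples \cite{Ma}, Wood \cite{W19}). Nguyen and Wood \cite{NW} allowed entries that take one value with probability $1-\alpha$, where $\alpha d/\ln d\to\infty$. The sharp constant in this threshold is due to Lee \cite{Lee} and to Jung, Lee \& Yu \cite{JLY}.

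This leads to a second question, posed by Wood \cite[Open Problem 3.10]{W23}:
\begin{itemize}
\item
Does universality extend to matrices with dependent entries?
\end{itemize}
The closest general results known to us retain a product structure. Gorokhovsky \cite{Go} treats matrices made of independent blocks of limited width and height. Rajagopal \cite{Ra} allows columns whose entries become independent after a linear change of coordinates.

We show that for independent columns no product structure is needed. It suffices to have a bound like Odlyzko's \cite{Od}, which says that a subspace of codimension $j$ contains at most a fraction $2^{-j}$ of the cube.

Fix an integer $q\ge2$. For a random vector $X\in\Z^d$ and $1\le j\le d$ let
\[
\sigma_j\ :=\ \max\ \Prob{X \bmod p\in V},
\]
where the maximum is over all primes $p\mid q$ and all linear subspaces $V\subseteq\F_p^d$ of codimension $j$. For a random matrix we also take the maximum over the columns. The vector, its law, or the matrix is called \emph{$K$-spread modulo $q$} if
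\begin{equation}\label{spread}
\sigma_j\le\Big(1-\frac jd\Big)^K\quad(1\le j<d)
\qquad\text{and}\qquad
\sum_{j=1}^d\frac{\sigma_j}{1-\sigma_j}\le\frac dK .
\end{equation}
The first condition guards against repeated columns, the second against zero rows.

\begin{theorem}\label{main}
For all integers $q\ge2$ and $u\ge0$ there are constants $K_0,C,c>0$ with the following property. Let $M$ be a random $d\times(d+u)$ integer matrix with independent columns that is $K$-spread modulo $q$, where $K\ge K_0$. Put
\[
\eps\ :=\ d^{-K}+e^{-(1-\sigma_1)d}.
\]
Then the law of $\cok(M)\otimes\Z/q\Z$ is within total variation distance $C\eps^c$ of its law for a uniform matrix over $\Z/q\Z$. For $u=0$ the same holds for $\det M \bmod q$.
\end{theorem}

The columns need not be identically distributed. Here are two special cases.

\begin{corollary}\label{cor}
Fix a prime $p$ and $u\ge0$, and let $d\to\infty$. Let $M$ be a random $d\times(d+u)$ integer matrix with independent columns, and assume one of the following.
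\begin{enumerate}
\item[\rm(a)] Modulo $p$ we have $\sigma_j\le e^{-\alpha j}$ for all $j$, where $\alpha d/\ln d\to\infty$. This holds if every entry, conditioned on the entries above it, takes each residue with probability at most $1-\alpha$.
\item[\rm(b)] The columns are uniform in a set $\Omega\subseteq\{0,1\}^d$ of size $2^{d-o(d)}$, and for some fixed $\delta>0$ every linear hyperplane of $\F_p^d$ misses at least $\delta|\Omega|$ points of $\Omega$.
\end{enumerate}
Then for every finite abelian $p$-group $G$, the probability that $\cok(M)$ is finite with Sylow $p$-subgroup isomorphic to $G$ tends to
\[
\frac{1}{|G|^u\,|\mathrm{Aut}(G)|}\ \prod_{i>u}(1-p^{-i}).
\]
In particular, for $u=0$ we have $\Prob{p\nmid\det M}\to\prod_{i\ge1}(1-p^{-i})$.
\end{corollary}

Part (a) removes the independence inside the columns from \cite[Theorem 4.1]{NW}, in the same range of $\alpha$. We do not determine the best constant $K_0$, the modulus $q$ stays fixed, and dependence between different columns is not covered.

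As in \cite{VZ}, the issue is the mass of the hyperplanes through random points. The mere fact that $d$ samples have rank $d-o(d)$ shows that at most $\rho^{-d}e^{o(d)}$ hyperplanes have mass $\rho$ or more. Each hyperplane of mass $\rho$ contains all the samples with probability $\rho^d$, so this count just fails to exclude them. We improve it exponentially. For $\rho$ close to $1/p$ we use an inverse Littlewood--Offord lemma. For larger $\rho$ we use that the equations satisfied by the samples form a group: if the count were tight, then sums of such equations would give too many hyperplanes of the first kind.

Section~\ref{sec:rough} contains two rough counts, and Section~\ref{sec:LO} the inverse lemma. The counts are improved in Section~\ref{sec:heavy}. Theorem~\ref{main} is proved in Section~\ref{sec:proof}. In Section~\ref{sec:ex} we deduce Corollary~\ref{cor} and discuss sharpness.

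\medskip\noindent
{\bf Some definitions.}\\
Throughout, $m>1$ is a divisor of $q$, $R_m:=\Z/m\Z$, and $X$ has law $\mu$ on $R_m^d$. The numbers $\sigma_j$ of $\mu$ refer to the primes dividing $m$. For $\xi\in R_m^d$ let $\pi_\xi$ be the law of $\xi\cdot X\in R_m$, and put
\[
\rho(\xi):=\pi_\xi(0),\qquad \wt(\xi):=1-\rho(\xi),\qquad
\hat\mu(\xi):=E\big[e^{2\pi i\,\xi\cdot X/m}\big].
\]
The Fourier coefficients of $\pi_\xi$ are $\hat\pi_\xi(j)=\hat\mu(j\xi)$. For a proper subgroup $J$ of $R_m$ let
\[
\beta_J(\xi):=\max_{j\notin J}|\hat\mu(j\xi)|,\qquad \beta:=\beta_{\{0\}} .
\]
A law on $R_m$ is \emph{flat} if it is uniform on a subgroup. Distances between laws on $R_m$ are taken in the $\ell^1$-norm. A sequence of laws $\mu$ with $d\to\infty$ is \emph{thin} if $\sigma_{\lceil\eta d\rceil}\to0$ for each fixed $\eta\in(0,1)$. Constants may depend on $q$ and $u$, unless we call them absolute.

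\section{Two rough counts}\label{sec:rough}

Let $X_1,\dots,X_d$ be independent samples from $\mu$, and let $\cN$ be the group of all $\xi\in R_m^d$ with $\xi\cdot X_i=0$ for all $i$.

\begin{lemma}\label{apriori}
For a thin sequence and fixed $k$ we have $E[|\cN|^k]=e^{o(d)}$. In particular, $\sum_\xi\rho(\xi)^d=e^{o(d)}$.
\end{lemma}

\begin{proof}
Let $r_p$ be the corank of the samples modulo $p$. Then $|\cN|\le\max_{p\mid m}m^{r_p}$. Fix $\eta>0$, and call $i$ a failure if, modulo $p$, the span of $X_1,\dots,X_{i-1}$ has codimension at least $\eta d$ and contains $X_i$. Either $r_p<\eta d$, or there are exactly $r_p$ failures. Given the past, a failure has probability $o(1)$. Hence $E[m^{kr_p}]\le m^{k\eta d}(1+o(1))^d$, and $\eta$ was arbitrary.
\end{proof}

For equations of very small weight the factor $e^{o(d)}$ is too large. There we use Karger's contraction argument \cite{Ka}, which was adapted to linear codes in \cite{KPS}.

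\begin{lemma}\label{karger}
Let $\mu$ be $K$-spread on $\F_p^d$, where $K\ge3$ and $d\ge2$. Let $\mu(\Omega)\ge\frac14$ and $0<w\le\frac1{16}$. Then there is a probability measure $\kappa$ on $\F_p^d$ such that every $\xi$ with $\wt(\xi)\le w$ satisfies
\[
-\ln\kappa(\xi)\ \le\ 16\,d\,v(\xi)+(8+4\ln p)\frac{wd}{K},
\qquad v(\xi):=\mu\{x\in\Omega:\xi\cdot x\ne0\}.
\]
\end{lemma}

\begin{proof}
Start with $W=\F_p^d$, and repeatedly replace $W$ by $W\cap x^\perp$ for a random $x\notin W^\perp$. With $j=\dim W$, the rules are as follows.

While $j>3d/K$, draw $x$ from $\mu$ conditioned on $\Omega\setminus W^\perp$. This set has mass at least $\frac18$, since $\sigma_j\le\frac18$. So a given $\xi\in W$ is lost with probability at most $8v(\xi)\le\frac12$.

After that, while $j\ge1$ and $1-\sigma_j\ge2w$, draw $x$ from $\mu$ conditioned on the complement of $W^\perp$. Now $\xi$ is lost with probability at most $w/(1-\sigma_j)\le\frac12$. By \eqref{spread} these bounds add up to at most $4wd/K$.

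When we stop, each of the first $j$ terms of the sum in \eqref{spread} is at least $1/(4w)$, so $j\le4wd/K$. Let $\kappa$ be the law of a uniform element of the final $W$, and use $1-z\ge e^{-2z}$ for $0\le z\le\frac12$.
\end{proof}

\section{An inverse Littlewood--Offord lemma}\label{sec:LO}

We need to know that a sum of independent vectors has a large atom only if some small subspace is heavy. In Fourier terms this is a statement about large spectra, in the spirit of the lemmas of Chang \cite{Ch} and Bloom \cite{Bl}. What matters here is the small exponent $h/8$. The proof uses conditioning to reduce correlations as in \cite{RT}, Wyner's soft covering \cite{Wy}, and the comparison of sums and fibres from \cite{GGMT}.

\begin{lemma}\label{inverse}
There is an absolute constant $C_0$ with the following property. Let $h,k\ge C_0$, and let $X_1,\dots,X_k$ be independent with law $\mu$ on $\F_p^d$. If
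\[
\Prob{X_1+\dots+X_k=y}\ \ge\ e^{-hk}
\]
for some $y$, then there is a subspace $V$ with $\dim V\le ke^{h/8}$ and $\mu(V)\ge e^{-C_0h}$.
\end{lemma}

We write $H$, $I$ and $D$ for entropy, mutual information and relative entropy. Recall that $I(X;Y)$ is at most the relative entropy of the joint law with respect to any product measure. If $Y,Y'$ are conditionally independent given $X$, then $I(X;Y,Y')\le I(X;Y)+I(X;Y')$. Also $E_P[\ln^+(P/Q)]\le D(P\|Q)+1$, and therefore
\begin{equation}\label{cond}
P'\le2P\quad\Longrightarrow\quad D(P'\|Q)\le2D(P\|Q)+3 .
\end{equation}

\begin{proof}
Put $T=1000$. All implied constants are absolute, and $h,k$ are large. Let $D(X)$ denote the relative entropy of the law of $X$ with respect to $\mu$. We construct a pair of random vectors $(X,S)$ and improve it twice, until $X$ is nearly independent of both $S$ and $S+X$.

\smallskip\noindent\emph{Step 1: A first pair.}
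Let $(Y_1,\dots,Y_k)$ be $(X_1,\dots,X_k)$ conditioned on having sum $y$. This sequence is exchangeable, and its relative entropy with respect to $\mu^k$ is at most $hk$. Let $\iota_j$ be the expected relative entropy, with respect to $\mu$, of one term given $j-1$ other terms. Then $0\le\iota_1\le\dots\le\iota_k$ and $\sum_j\iota_j\le hk$. For $n=\lfloor k/2T\rfloor$ this gives
\[
\iota_{Tn+1}\le2h,\qquad \iota_{k-n}\le 2Th .
\]
So there is $i\in\{0,n,\dots,(T-1)n\}$ with $\iota_{i+n+1}-\iota_{i+1}\le2h/T$. Put
\[
Z=(Y_1,\dots,Y_i),\qquad S=Y_{i+1}+\dots+Y_{i+n},\qquad X=Y_{i+n+1}.
\]
Then $I(X;S\mid Z)\le2h/T$, and the mean of $D(X\mid Z=z)$ is $\iota_{i+1}\le2h$. The vector $S+X$ is determined by the $k-n-1$ terms that do not occur in it, so $I(X;S+X\mid Z)\le\iota_{k-n}$. Finally, $S$ is a function of its $n$ terms and also of the other $k-n$ terms. Thus $H(S)$ is at most the mutual information of these two groups, which is at most $hk$.

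By Markov's inequality we can fix a value of $Z$ at the cost of a factor $5$ in each of the four bounds. This gives a pair with
\[
I(X;S)\le\frac{10h}T,\qquad I(X;S+X)=O(h),\qquad D(X)=O(h),\qquad H(S)=O(hk).
\]

\smallskip\noindent\emph{Step 2: Making $I(X;S)$ bounded.}
Let $\nu$ and $f$ be the laws of $X$ and $S$, and let $\lambda(x,s)$ be the density of the joint law with respect to $\nu\otimes f$. With $N=\lceil e^{20h/T+2}\rceil$, the event $\lambda(X,S)\le N$ has probability at least $\frac12$. Let $(X',S_0)$ be the pair conditioned on this event. Its density $\lambda'$ is at most $2\min(\lambda,N)$.

Insert $S_0$ at a uniformly random position into a list of $N-1$ independent samples from $f$. Call the result $(S_1,\dots,S_N)$, and let $S'$ be its sum. The density of $(X',S_1,\dots,S_N)$ with respect to $\nu\otimes f^N$ is $\frac1N\sum_j\lambda'(x,s_j)$. By Jensen's inequality,
\[
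I(X';S')\ \le\ \ln E\Big[\frac1N\sum_j\lambda'(X',S_j)\Big]\ \le\ \ln4,
\]
because the inserted term is at most $2N$ and each other term has mean at most $2$.

By data processing and \eqref{cond} we have $I(X';S'+X')\le I(X';S_0+X')=O(h)$ and $D(X')=O(h)$. Also $H(S_0)\le2H(S)$, so $H(S')\le(N+1)H(S)$. After renaming, we have a pair with
\[
I(X;S)\le2,\qquad I(X;S+X)=O(h),\qquad D(X)=O(h),\qquad H(S)=O(hke^{20h/T}).
\]

\smallskip\noindent\emph{Step 3: Passing to a fibre.}
Let $U_t$ be the sum of $t$ copies of $S$ that are conditionally independent given $X$, and let $\Delta_t=I(X;U_t+X)$. Then $I(X;U_t)\le2t$ and $0\le\Delta_t\le\Delta_1+2t$. Since $\Delta_1=O(h)$, telescoping along the powers of two gives some $t=O(1)$ with $\Delta_t-\Delta_{2t}\le h/T$.

Let $U,U'$ be copies of $U_t$, conditionally independent given $X$, and put $Z=U+U'+X$. Then
\[
I(X;U\mid Z)\ =\ I(X;\,U,\,U'+X)-\Delta_{2t}\ \le\ 2t+\Delta_t-\Delta_{2t}\ \le\ \frac{2h}T .
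\]
The same bound holds for $I(X;U+X\mid Z)=I(X;\,U+X,\,U')-\Delta_{2t}$. The mean of $D(X\mid Z=z)$ is $D(X)+\Delta_{2t}=O(h)$, and $H(U\mid Z)\le tH(S)$. We fix $Z$ as before and rename $U$ as $S$. With $a=10h/T$ we obtain
\[
I(X;S)\le a,\qquad I(X;S+X)\le a,\qquad D(X)=O(h),\qquad H(S)=O(hke^{20h/T}).
\]

\smallskip\noindent\emph{Step 4: The subspace.}
Let $f$ and $g$ be the laws of $S$ and $S+X$, and let $g_x$ be the law of $S+X$ given $X=x$. The quantity $D(g_x\|g)+D(g_x\|f(\cdot-x))$ has mean at most $2a$. Let $\Lambda$ be the set of $x$ for which it is at most $4a$. Then $\Prob{X\in\Lambda}\ge\frac12$, and \eqref{cond} gives $\mu(\Lambda)\ge e^{-O(h)}$.

For $x\in\Lambda$, Jensen's inequality with respect to $g_x$ gives $\sum_z\sqrt{g(z)f(z-x)}\ge e^{-2a}$. By Cauchy--Schwarz,
\[
\sum_z\min\big(g(z),f(z-x)\big)\ \ge\ \tfrac12e^{-4a}.
\]
Let $W\in\F_p^{d+1}$ equal $(S,0)$ or $(S+X,1)$ according to an independent fair coin, and let $F$ be its law. For $\tilde x=(x,1)$ we get $\sum_z\min(F(z),F(z+\tilde x))\ge\frac14e^{-4a}$.

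Every law $\pi$ on $\F_p$ satisfies $\sum_j\min(\pi(j),\pi(j+1))\le2(1-\max\pi)\le2H(\pi)$. Applying this on each line in direction $\tilde x$, we find
\[
H(W\mid W\bmod\tilde x)\ \ge\ \tfrac18e^{-4a}.
\]
In a basis containing $\tilde x$, the left side is the entropy of one coordinate given all the others. So its sum over linearly independent vectors $\tilde x$ is at most $H(W)\le\ln2+H(S)+a$. Hence the span $V$ of $\Lambda$ has dimension $O(hke^{60h/T})$, which is at most $ke^{h/8}$ for large $h$.
\end{proof}

From now on fix a constant $b_0$ with $0<b_0\le\min\{e^{-C_0},\,1/(64q^2)\}$.

\begin{corollary}\label{tail}
Let $J$ be a proper subgroup of $R_m$, of order $l$, and let $\xi\in R_m^d$ be uniform in a given residue class modulo $l$. Assume either that $\mu$ is $K$-spread with $K>8C_0$ and $1/d\le b\le b_0$, or that $\mu$ runs through a thin sequence and $b\in(0,b_0]$ is fixed. Then for large $d$,
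\begin{align}
\Prob{\beta_J(\xi)\ge b}\ &\le\ m\,e^{-\sqrt b\,d},\label{tail1}\\
E\big[e^{2md\beta_J(\xi)};\ b\le\beta_J(\xi)\le b_0\big]\ &\le\ 2m\,e^{-\sqrt b\,d/2}.\label{tail2}
\end{align}
\end{corollary}

\begin{proof}
Let $k=\lceil\sqrt b\,d/4\rceil\le\sqrt b\,d/e$ and $h=4\ln(d/k)$. Let $\Sigma,\Sigma'$ be independent sums of $k$ samples each. We claim that modulo any prime $p\mid m$ all atoms of $\Sigma$ are smaller than $e^{-hk}$. Otherwise Lemma~\ref{inverse} gives a subspace of dimension at most $\sqrt{kd}\le d/2$ and mass at least $(k/d)^{4C_0}$. In the first case this contradicts the bound $(k/d)^{K/2}$ from \eqref{spread}. In the second it contradicts thinness.

For $j\notin J$ we have $jl\ne0$ in $R_m$. So $j\xi$ is uniform on a union of cosets of $(m/p)R_m^d$, for some prime $p\mid m$. By orthogonality of characters,
\[
E\big[|\hat\mu(j\xi)|^{2k}\big]\ \le\ \Prob{\Sigma\equiv\Sigma'\bmod p}\ \le\ (k/d)^{4k}\ \le\ b^{2k}e^{-4k}.
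\]
Markov's inequality gives \eqref{tail1}.

For $b'=2^ib\le b_0$, the range $b'\le\beta_J<2b'$ contributes at most $me^{4mb'd-\sqrt{b'}d}\le me^{-\sqrt{b'}d/2}$ to \eqref{tail2}. Now sum over $i\ge0$.
\end{proof}

\section{Heavy hyperplanes}\label{sec:heavy}

Consider $K$-spread laws $\mu$ with $K,d\to\infty$, and nonempty sets $B\subseteq R_m^d$ with the uniform measure. Give the pair $(\xi,x)\in B\times R_m^d$ the colour $\xi\cdot x$. A \emph{cell} is a product set $B'\times\Omega$, with the normalized product measure. It is \emph{$\tau$-regular} if the indicator of each colour differs from its density in the cell by at most $\tau$ in the cut norm.

We use Szemer\'edi's regularity lemma in its standard form for coloured bipartite graphs with vertex weights (see \cite{Lo}). It says that both sides can be partitioned into at most $\Gamma=\Gamma(\tau,m)$ parts so that the cells that are not $\tau$-regular have total measure at most $\tau$.

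Let $\tau\to0$ so slowly that $\tau/\Gamma\ge\exp(-\sqrt{\min(K,d)})$. Call a cell of the partition \emph{good} if it is $\tau$-regular and both of its sides have measure at least $\tau/\Gamma$. The good cells have total measure $1-o(1)$. Every sequence of good cells $B'\times\Omega$ has the following properties.
\begin{itemize}
\item We have $|B'|\ge|B|e^{-o(d)}$, and by \eqref{spread} the laws $\mu(\,\cdot\mid\Omega)$ are thin.
\item Suppose that the colour densities tend to a law $\pi$, and fix $k$. Then all but a fraction $o(1)$ of the tuples $(\xi_1,\dots,\xi_k)\in(B')^k$ are \emph{typical}, meaning that $(\xi_1\cdot X,\dots,\xi_k\cdot X)$ has law $\pi^{\otimes k}+o(1)$ under $\mu(\,\cdot\mid\Omega)$. This follows from the counting lemma for coloured copies of $K_{k,1}$ and $K_{k,2}$, together with Chebyshev's inequality.
\end{itemize}

\begin{lemma}\label{sums}
Suppose that $|B|\ge e^{gd-o(d)}$, and that the colour densities of a sequence of good cells tend to $\pi$, where $\pi(0)>0$. Then
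\[
\gamma\ :=\ \ln\frac1{\pi(0)}-g\ \ge\ 0 .
\]
If moreover $b:=\max_{j\notin J}|\hat\pi(j)|^k$ lies in $(0,b_0)$ for some proper subgroup $J$ and some $k\ge1$, then $\gamma\ge\sqrt b/(6k)$.
\end{lemma}

\begin{proof}
In this proof $\rho$, $\beta_J$ and $\cN$ refer to the thin laws $\mu(\,\cdot\mid\Omega)$. A typical tuple lies in $\cN^k$ with probability $(\pi(0)^k+o(1))^d$. So the expected number of typical tuples in $\cN^k$ is at least $e^{-k\gamma d-o(d)}$. Lemma~\ref{apriori} gives $\gamma\ge0$.

Let $A=\{\xi: b/2\le\beta_J(\xi)\le b_0\}$ and $l=|J|$. We show that $\cN$ rarely meets $A$. Let $\rho_l(\xi)$ be the maximum of $1/l$ and $\Prob{\xi\cdot X\equiv0\bmod l}$. It depends only on $\xi\bmod l$, and Fourier inversion gives
\[
\rho(\xi)\ \le\ \frac lm\,\rho_l(\xi)+\beta_J(\xi)\ \le\ \frac lm\,\rho_l(\xi)\,e^{m\beta_J(\xi)}.
\]
Each class modulo $l$ has $(m/l)^d$ elements. We apply \eqref{tail2} inside each class, and Lemma~\ref{apriori} to the sum over the classes:
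\[
\Prob{\cN\cap A\ne\emptyset}\ \le\ \sum_{\xi\in A}\rho(\xi)^d
\ \le\ 2m\,e^{-\sqrt{b/2}\,d/2}\sum_{\xi\bmod l}\rho_l(\xi)^d
\ \le\ e^{-\sqrt{b/2}\,d/2+o(d)} .
\]

The sum $\xi$ of a typical tuple has $\pi_\xi=\pi^{*k}+o(1)$, so it lies in $A$. Since $\cN$ is a group, $\cN^k$ contains no typical tuple unless $\cN$ meets $A$. By Cauchy--Schwarz and Lemma~\ref{apriori},
\[
e^{-k\gamma d-o(d)}\ \le\ E\big[|\cN|^{2k}\big]^{1/2}\,\Prob{\cN\cap A\ne\emptyset}^{1/2}\ \le\ e^{-\sqrt b\,d/6+o(d)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{middle}
For every $\delta>0$ there is $c>0$ such that for large $K$ and $d$ every $K$-spread law satisfies $\sum\rho(\xi)^d\le e^{-cd}$. Here the sum is over all $\xi$ with $\rho(\xi)\ge1/m$ for which $\pi_\xi$ has distance at least $\delta$ from every flat law.
\end{lemma}

\begin{proof}
Otherwise there is a sequence with $K,d\to\infty$ along which the sum is at least $e^{-o(d)}$. Sort the vectors $\xi$ by the $m$ numbers $\lfloor d\,\pi_\xi(j)\rfloor$, and pass to a subsequence. We get sets $B$ on which $\pi_\xi$ tends uniformly to a law $\pi$ that is not flat, with $\pi(0)\ge1/m$ and $|B|\ge\pi(0)^{-d}e^{-o(d)}$.

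By the first part of Lemma~\ref{sums}, colour $0$ has density at most $\pi(0)+o(1)$ in every good cell. The weighted average of the densities over all cells tends to $\pi$. Hence colour $0$ has density $\pi(0)+o(1)$ in a family of good cells of total measure $1-o(1)$.

Since $R_m$ is cyclic, at most one flat law takes the value $\pi(0)$ at $0$, and that law differs from the average $\pi$. So along a subsequence we can choose good cells whose densities tend to a law $\pi'$ that is not flat and has $\pi'(0)=\pi(0)$. For these cells $\gamma=0$.

Let $J=\{j:\hat\pi'(j)=1\}$. Outside this subgroup $|\hat\pi'|<1$, because $\pi'(0)>0$. Since $\pi'$ is not flat, $J$ is proper and $\hat\pi'$ does not vanish identically outside $J$. For large $k$ the second part of Lemma~\ref{sums} now gives $\gamma>0$, a contradiction.
\end{proof}

It remains to treat hyperplanes that carry almost all of the mass. Let $m=p$ be prime, and put $B_w=\{\xi:\wt(\xi)\le w\}$.

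\begin{lemma}\label{fixedw}
There is $c_0\in(0,\frac14]$ such that for every $w\in(0,c_0]$ we have $|B_w|\le e^{(1-c_0)wd}$, provided that $K$ and $d$ are large in terms of $w$.
\end{lemma}

\begin{proof}
Suppose that this fails for some $w$ along a sequence with $K,d\to\infty$. Take $B=B_w$ and $g=(1-c_0)w$. By averaging, along a subsequence there are good cells whose densities tend to a law $\pi$ with $w':=1-\pi(0)\le w$. Since $-\ln(1-w')\le w'+c_0w$, we have
\[
0\ \le\ \gamma\ \le\ w'-w+2c_0w .
\]
Thus $w'\ge w/2$ and $\gamma\le2c_0w$. For $j\ne0$ we have $|\hat\pi(j)|\ge1-2w\ge\frac12$ and
\[
|\hat\pi(j)|^2\ \le\ 1-2w'(1-w')\Big(1-\cos\frac{2\pi}p\Big)\ \le\ 1-\frac w{p^2}.
\]
Take the least $k$ with $b=\max_{j\ne0}|\hat\pi(j)|^k<b_0$. Then $b\ge b_0/2$ and $k\le3p^2\ln(1/b_0)/w$. Lemma~\ref{sums} gives
\[
2c_0\ \ge\ \frac{\sqrt{b_0/2}}{18p^2\ln(1/b_0)},
\]
which is false if $c_0$ was chosen small enough.
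\end{proof}

We take the same $c_0$ for all primes $p\mid q$, and put $w_0=c_0/100$. The gain at the single weight $w_0$ carries over to much smaller weights.

\begin{lemma}\label{smallw}
For large $K$ and $d$ we have $|B_w|\le e^{(1-c_0/2)wd}$ for all $0<w\le w_0^2$.
\end{lemma}

\begin{proof}
Let $k=\lfloor w_0/w\rfloor\ge(1-w_0)w_0/w$. Let $\xi_1,\dots,\xi_k$ be independent and uniform in $B_w$. Their sum $\zeta$ lies in $B_{w_0}$. By independence and Lemma~\ref{fixedw},
\[
I(\xi_1;\zeta)\ \le\ \frac{H(\zeta)}k\ \le\ (1-c_0+2w_0)\,wd .
\]
Let $f(x)=\Prob{\xi_1\cdot x\ne0}$, so that $E[f(X)]\le w$. The set
\[
\Omega_\zeta=\{x: f(x)\le2w,\ \zeta\cdot x=0\}
\]
has mass at least $\frac12-w_0\ge\frac14$. If $x\in\Omega_\zeta$ and $\xi_1\cdot x\ne0$, then $\xi_i\cdot x\ne0$ for some other $i$. So the expected mass of such $x$ is at most $E[kf(X)^2;\,f(X)\le2w]\le2w_0w$.

For each value of $\zeta$, let $\kappa_\zeta$ be the measure that Lemma~\ref{karger} provides for $\Omega_\zeta$. Then
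\[
H(\xi_1\mid\zeta)\ \le\ E[-\ln\kappa_\zeta(\xi_1)]\ \le\ \Big(32w_0+\frac{8+4\ln p}K\Big)wd .
\]
The claim follows from $\ln|B_w|=I(\xi_1;\zeta)+H(\xi_1\mid\zeta)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We may assume that $\eps$ is small. Then $d$ is large, since $\eps\ge e^{-d}$. Let $t=\lceil c_2\ln(1/\eps)\rceil\le d/2$, for a small constant $c_2$ to be chosen below. As in \cite{Ma}, we first expose most of the columns and then study the remaining ones in the quotient.

Let $\mu$ be the average of the laws of the first $d-t$ columns modulo $q$. It is $K$-spread. From now on $\cN\subseteq R_q^d$ denotes the group of vectors orthogonal to these columns. By the inequality of arithmetic and geometric means,
\begin{equation}\label{amgm}
\Prob{\xi\in\cN}\ \le\ \rho(\xi)^{d-t}.
\end{equation}
Division by $q/m$ identifies the vectors of order $m$ in $R_q^d$ with those in $R_m^d$. This preserves $\rho$ and $\hat\mu$.

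Put $\theta=d^{-K/4}$, and call $\xi\ne0$ \emph{biased} if $|\hat\mu(\xi)|\ge\theta$. All atoms of $\mu$ modulo $m$ are at most $\sigma_{d-1}\le d^{-K}$. By Parseval's identity,
\begin{equation}\label{parseval}
\text{at most } d^{-K/2}m^d \text{ vectors in } R_m^d \text{ are biased.}
\end{equation}
The same holds with the law of any single column in place of $\mu$.

If $\cN$ contains a biased vector, then it contains one that has no biased multiple of smaller order. Fix $m$, and let $\cB\subseteq R_m^d$ be the set of all such minimal biased vectors of order $m$. We partition $\cB$ into
\begin{eqnarray*}
\cB_1&:=&\{\xi\in\cB:\ \beta(\xi)\le b_0\},\\
\cB_2&:=&\{\xi\in\cB:\ \beta(\xi)>b_0,\ \rho(\xi)<1/m\},\\
\cB_3&:=&\{\xi\in\cB:\ \beta(\xi)>b_0,\ 1/m\le\rho(\xi)<1-w_0^2\},\\
\cB_4&:=&\{\xi\in\cB:\ \rho(\xi)\ge1-w_0^2\}.
\end{eqnarray*}
Let $s_i$ be the sum of $\max(\rho(\xi),1/m)^d$ over $\cB_i$. We claim that for some $c_3>0$,
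\begin{eqnarray}
s_1&=&O(d^{-K/4}),\label{s1}\\
s_2+s_3&=&O(e^{-c_3d}),\label{s23}\\
s_4&=&O(e^{-c_0(1-\sigma_1)d/2}).\label{s4}
\end{eqnarray}

\begin{itemize}
\item We have $\max(\rho,1/m)\le e^{m\beta}/m$. So $s_1\le E[e^{md\beta(\xi)};\,\xi\in\cB_1]$ for uniform $\xi\in R_m^d$. By \eqref{tail2} with $b=1/d$, we have $E[e^{2md\beta};\,\beta\le b_0]\le e^{2m}+2m$. Cauchy--Schwarz and \eqref{parseval} give \eqref{s1}.

\item The bound on $s_2$ is \eqref{tail1} with $b=b_0$. For $\xi\in\cB_3$ the law $\pi_\xi$ has distance at least $b_0$ from the uniform law on $R_m$, and at least $w_0^2$ from the point mass at $0$. Any other flat law is supported on $pR_m$ for a prime divisor $p<m$ of $m$, so its Fourier coefficient at $m/p$ is $1$. But $(m/p)\xi$ has order $p$ and is not biased. Hence $\pi_\xi$ has distance at least $\frac12$ from that law. Lemma~\ref{middle} gives \eqref{s23}.

\item For $\xi\in\cB_4$ all nonzero multiples are biased, so $m$ is prime. Also $\wt(\xi)\ge1-\sigma_1$. By Lemma~\ref{smallw}, the vectors with $\lceil d\wt(\xi)\rceil=i$ contribute at most $e^{(1-c_0/2)i}e^{1-i}$. Summing over $i\ge(1-\sigma_1)d$ gives \eqref{s4}.
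\end{itemize}

Let $\mathcal G$ be the event that $\cN$ contains no biased vector. By \eqref{amgm} and these estimates, there is $c_1\in(0,\frac14]$, independent of $c_2$, such that
\[
1-\Prob{\mathcal G}\ =\ O(q^t\eps^{c_1}).
\]
Call $\xi\ne0$ \emph{tame} if none of its multiples is biased. On $\mathcal G$ all nonzero elements of $\cN$ are tame. A tame vector of order $m$ has $\rho\le(1+m\theta)/m$, so
\begin{equation}\label{tame}
\Prob{\xi\in\cN}\ \le\ m^{t-d}\,(1+O(d\theta)).
\end{equation}
Here $d\theta\le d^{-K/8}$, as we may assume $K\ge8$. We draw two conclusions.

\begin{enumerate}
\item Fix a prime $p\mid q$. By \eqref{tame}, the expected number of tame vectors of order $p$ in $\cN$ is at most $p^t(1+O(d\theta))$. On $\mathcal G$ this number is at least $p^t-1$. It is at least $2(p^t-1)$ if in addition the first $d-t$ columns are dependent modulo $p$. Hence they are dependent with probability $O(2^{-t}+d\theta+q^t\eps^{c_1})$.

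\item By \eqref{parseval} and \eqref{tame}, the probability that some tame vector in $\cN$ is biased for one of the last $t+u$ columns is $O(tq^td^{-K/2})$.
\end{enumerate}

Fix the first $d-t$ columns so that $\mathcal G$ holds and neither of these exceptions occurs. They extend to a basis of $R_q^d$ of determinant $1$. This basis identifies the quotient by their span with $R_q^t$, and $\cN$ is the character group of the quotient.

The images of the last $t+u$ columns are independent, and all their nontrivial Fourier coefficients are smaller than $\theta$ in absolute value. So they form a $t\times(t+u)$ matrix within total variation distance $(t+u)q^t\theta$ of the uniform one. Over $R_q$ this matrix has the same cokernel as $M$, and for $u=0$ the same determinant.

For a uniform $d\times(d+u)$ matrix the same reduction gives an exactly uniform $t\times(t+u)$ matrix, outside an event of probability $O(2^{-t})$. The distance in the theorem is therefore
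\[
O\big(2^{-t}+d^{-K/8}+tq^t\eps^{c_1}\big).
\]
With $c_2=c_1/(2\ln q)$ this is $O(\eps^c)$ for some $c>0$. \hfill$\Box$

\medskip
The event $\mathcal G$ also answers the question about the mass of a spanned hyperplane. Suppose that the columns are identically distributed and $p\mid q$. Then with probability $1-O(\eps^c)$, every linear hyperplane of $\F_p^d$ through the first $d-1$ columns has mass within $d^{-K/4}$ of $1/p$.

\section{Examples}\label{sec:ex}

\begin{proof}[Proof of Corollary \ref{cor}]
We first check that $M$ is $K$-spread modulo $p$ with $K\to\infty$.

(a) Put $K=\alpha d/(2\ln d)$. By convexity $\ln\frac d{d-j}\le\frac{j\ln d}{d-1}$ for $0\le j<d$, so $e^{-\alpha j}\le(1-j/d)^K$. Moreover
\[
\sum_{j=1}^d\frac{\sigma_j}{1-\sigma_j}\ \le\ \sum_{j=1}^d\frac1{\alpha j}\ \le\ \frac dK .
\]
For the sufficient condition stated in (a), bring the equations of a subspace of codimension $j$ into echelon form. They prescribe $j$ entries in terms of the entries above them, so $\sigma_j\le(1-\alpha)^j$.

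(b) Let $|\Omega|\ge2^{d-s}$, with an integer $1\le s=o(d)$. Odlyzko's bound gives $\sigma_j\le\min(1-\delta,2^{s-j})$. So the sum in \eqref{spread} is at most $2s/\delta$. Put
\[
K=\min\Big\{\frac{\delta d}{2s},\ \frac d{6\ln d}\Big\}.
\]
For $j\le2s$ we have $(1-j/d)^K\ge1-\delta$. For $j\ge2s$ we have $\sigma_j\le e^{-j/3}$, and the computation in (a) applies.

In both cases $\eps\to0$, because \eqref{spread} implies $(1-\sigma_1)d\ge\frac12\min(K,d)$. Let $q$ be $p$ times the exponent of $G$. The event in question is then $\cok(M)\otimes R_q\cong G$. For uniform matrices its probability has the stated limit \cite{FW,W19}, so Theorem~\ref{main} finishes the proof.
\end{proof}

In case (a) we have $\eps\le2e^{-\alpha d/2}$. So Theorem~\ref{main} gives the error $O(e^{-c\alpha d})$ as soon as $\alpha\ge2K_0(\ln d)/d$. Two examples show that only the constants can be improved.

\begin{itemize}
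\item Take independent $0/1$-entries that equal $1$ with probability $\alpha=(\ln d)/d$. The number of zero rows is asymptotically Poisson with mean $1$. The corank then has a heavier tail than for uniform matrices, and universality fails; see \cite{Lee}.

\item Let $\alpha\le\frac1{10}$. In a uniform square matrix over $\F_p$, replace the first column by zero with probability $\frac14e^{-\alpha d}$. Then $\sigma_j\le\frac14e^{-\alpha d}+2^{-j}\le e^{-\alpha j}$, while the probability of being nonsingular drops by at least $\frac1{16}e^{-\alpha d}$.
\end{itemize}

\begin{thebibliography}{99}\small

\bibitem{Bl} T. F. Bloom, A quantitative improvement for Roth's theorem on arithmetic progressions, \emph{J. London Math. Soc.} 93 (2016).

\bibitem{Ch} M.-C. Chang, A polynomial bound in Freiman's theorem, \emph{Duke Math. J.} 113 (2002).

\bibitem{CRR} L. S. Charlap, H. D. Rees and D. P. Robbins, The asymptotic probability that a random biased matrix is invertible, \emph{Discrete Math.} 82 (1990).

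\bibitem{FW} E. Friedman and L. C. Washington, On the distribution of divisor class groups of curves over a finite field, in: \emph{Th\'eorie des nombres}, de Gruyter, 1989.

\bibitem{Go} E. Gorokhovsky, Time-inhomogeneous random walks on finite groups and cokernels of random integer block matrices, arXiv:2405.11435.

\bibitem{GGMT} W. T. Gowers, B. Green, F. Manners and T. Tao, On a conjecture of Marton, \emph{Ann. of Math.} 201 (2025).

\bibitem{HSW} X. Hu, Z. Song and X. Wu, Sharp singularity asymptotics for discrete random matrices, arXiv:2609.39463.

\bibitem{JLY} J. Jung, J. Lee and M. Yu, Sharp threshold for universality of cokernels of classical random matrix models over the $p$-adic integers, arXiv:2603.12879.

\bibitem{KK} J. Kahn and J. Koml\'os, Singularity probabilities for random matrices over finite fields, \emph{Combin. Probab. Comput.} 10 (2001).

\bibitem{Ka} D. R. Karger, Global min-cuts in RNC, and other ramifications of a simple min-cut algorithm, \emph{Proc. SODA} 1993.

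\bibitem{KPS} S. Khanna, A. Putterman and M. Sudan, Code sparsification and its applications, \emph{Proc. SODA} 2024.

\bibitem{Lee} J. Lee, Sharp threshold for universality of cokernels of random matrices over finite fields, arXiv:2511.13070.

\bibitem{Lo} L. Lov\'asz, \emph{Large Networks and Graph Limits}, Amer. Math. Soc., 2012.

\bibitem{Ma} K. Maples, Cokernels of random matrices satisfy the Cohen--Lenstra heuristics, arXiv:1301.1239.

\bibitem{NW} H. H. Nguyen and M. M. Wood, Random integral matrices: universality of surjectivity and the cokernel, \emph{Invent. Math.} 228 (2022).

\bibitem{Od} A. M. Odlyzko, On subspaces spanned by random selections of $\pm1$ vectors, \emph{J. Combin. Theory Ser. A} 47 (1988).

\bibitem{RT} P. Raghavendra and N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, \emph{Proc. SODA} 2012.

\bibitem{Ra} I. Rajagopal, Universality for cokernels of partially random integral matrices, arXiv:2607.06952.

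\bibitem{Ti} K. Tikhomirov, Singularity of random Bernoulli matrices, \emph{Ann. of Math.} 191 (2020).

\bibitem{VZ} T. Voigt and G. M. Ziegler, Singular $0/1$-matrices, and the hyperplanes spanned by random $0/1$-vectors, arXiv:math/0308050.

\bibitem{W19} M. M. Wood, Random integral matrices and the Cohen--Lenstra heuristics, \emph{Amer. J. Math.} 141 (2019).

\bibitem{W23} M. M. Wood, Probability theory for random groups arising in number theory, \emph{Proc. ICM} 2022.

\bibitem{Wy} A. D. Wyner, The common information of two dependent random variables, \emph{IEEE Trans. Inform. Theory} 21 (1975).

\end{thebibliography}
\end{document}
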